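\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}

\title{Existential decidability for addition and divisibility in holomorphy rings with poles at a set of positive density}
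\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of linear equations and divisibility conditions over the holomorphy ring $\O_{K,S}$ of a global field $K$. Solvability was known to be decidable when $S$ is cofinite. We prove, unconditionally and in every characteristic, that it is decidable for every computable set $S$ of positive upper Dirichlet density. The proof works under a weaker growth condition on $S$, and an undecidability result shows that this condition is sharp.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

By a theorem found independently by Bel'tyukov \cite{B76} and Lipshitz \cite{L78}, one can decide whether a sentence
\[
\exists \overline x\ \Big(\bigwedge_{i} f_i(\overline x)=0\wedge\bigwedge_{j} g_j(\overline x)\mid h_j(\overline x)\Big),
\]
in which all polynomials are linear with integer coefficients, is true in $\mathbb Z$.

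The answer changes once the ring has a unit of infinite order. Lipshitz \cite{L77} proved that multiplication is existentially definable from addition and divisibility in every ring of integers with such a unit. This was extended to finitely generated subrings of $\mathbb Q$ in \cite{CM17}, to $S$-integers of function fields of odd characteristic in \cite{MUV}, and to $S$-integers of imaginary quadratic fields in \cite{HM}. Very recently, Mart\'inez-Ranero \cite{M26} treated $S$-integers of all number fields. Undecidability then follows from that of Hilbert's Tenth Problem (see \cite{KP,ABHS} for number fields).

All these results invert finitely many primes. At the other end, Mart\'inez-Ranero, Utreras and Vidaux \cite{MUV} proved decidability when all but finitely many primes are inverted. For coefficients in $\F_p[t]$, they assumed that the existential theory of $\F_p((t))$, with $t$ in the language, is decidable. Fehm and Touchard \cite{FT} have since obtained unconditional results on linear theories of a global field with finitely many absolute values. We know of no earlier decidability result when the set of inverted primes is both infinite and co-infinite, which is the subject of this paper.

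We need some notation. Let $R$ be $\mathbb Z$ or $\F_p[t]$, let $K$ be a finite separable extension of its fraction field, and let $\O_K$ be the integral closure of $R$ in $K$. A \emph{prime} is a non-archimedean place $\pp$ of $K$, and $q_\pp$ is the size of its residue field. For a set $S$ of places containing those at infinity, put
\[
\O_{K,S}=\{x\in K\colon \ord_\pp(x)\ge0\text{ for every }\pp\notin S\}.
\]
The following question is posed in \cite{MUV}.

\begin{problem}\label{prob}
For which $K$ and $S$ can one decide whether a system of linear equations and divisibilities with coefficients in $R$ is solvable in $\O_{K,S}$?
\end{problem}

The languages used there are $\LL_{\rm div}=\{=,0,1,+,\mid\}$ and $\LL_{{\rm div},t}=\LL_{\rm div}\cup\{\cdot t\}$. Both are contained in the language $\LL_{{\rm div},K}$, which has a symbol for multiplication by each element of $\O_K$. We measure the size of $S$ by
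\[
\delta_S(X)=\sum_{\pp\in S,\ X<q_\pp\le X^2}\frac1{q_\pp},
\]
and we call $S$ \emph{large} if $\delta_S(X)$ does not tend to $0$ as the integer $X$ tends to infinity. If $S$ is not large, then $\sum_{\pp\in S,\,q_\pp\le X}1/q_\pp=o(\log\log X)$. Hence every set of positive upper Dirichlet density is large. So are some sets of density zero.

\begin{theorem}[Decidability]\label{maindec}
If $S$ is large, then the existential theory of $\O_{K,S}$ in $\LL_{{\rm div},K}$ is Turing equivalent to $S$. In particular, if $S$ is computable and has positive upper Dirichlet density, then the existential theory of $\O_{K,S}$ is decidable in $\LL_{\rm div}$ and, for function fields, in $\LL_{{\rm div},t}$.
\end{theorem}

This contains both decidability theorems of \cite{MUV}, with no hypothesis on $\F_p((t))$. It applies, for instance, when the primes of one reduced residue class are inverted. It also applies to Poonen's subrings of $\mathbb Q$ \cite{Po03}, where $S$ is computable of density $1$ and Hilbert's Tenth Problem is undecidable.

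For cofinite $S$, local solutions are glued by weak approximation. Here infinitely many local conditions must be met at once, and reciprocity laws can prevent this. We show that finitely many such laws are the only obstruction. Let $\I$ be the idele group of $K$.

\begin{theorem}[Approximation]\label{mainapp}
If $S$ is large, there is an open subgroup $H\supseteq K^\times$ of finite index in $\I$ with the following property. Let $l_0=1,l_1,\dots,l_m$ be pairwise non-proportional polynomials of degree at most $1$ in $d$ variables over $K$. For each place $v$ let $y_v\in K_v^d$, and assume that each $(l_i(y_v))_v$ is an idele belonging to $H$. Then there is $y\in K^d$, with every $l_i(y)\ne0$, such that
\[
\ord_\pp l_i(y)=\ord_\pp l_i(y_\pp)\qquad\text{for all $i$ and all }\pp\notin S.
\]
Moreover, $y$ can be taken arbitrarily close to $y_v$ at any finite set of places $v$.
\end{theorem}

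\begin{corollary}\label{cornodef}
If $S$ is large, multiplication is not existentially definable in $\O_{K,S}$ over $\LL_{{\rm div},K}$.
\end{corollary}

In the opposite direction, largeness cannot be replaced by any computable rate of decay, however slow.

\begin{theorem}[Undecidability]\label{mainund}
Let $\varepsilon\colon\mathbb N\to\mathbb Q_{>0}$ be computable and tend to $0$. For every $K$ there is a computable set $S$, with $\delta_S(X)\ge\varepsilon(X)$ for infinitely many $X$, such that no algorithm decides, given $a,b\in R$, whether $\exists x\,(ax+b\mid1)$ holds in $\O_{K,S}$.
\end{theorem}

Thus Problem \ref{prob} has a positive answer for all computable large sets. We do not classify the infinite sets which are not large.

Most of the work goes into Theorem \ref{mainapp}, whose proof has three steps. First we bound the indicator function of the $S$-units by a sieve weight, and find its local distribution. Next we show that it has no further structure visible to the Gowers norms. Finally we count solutions by transference \cite{CFZ,DK}.

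The closest analytic result is due to Matthiesen \cite{Mat}. She evaluates linear correlations of multiplicative functions over $\mathbb Q$, under a hypothesis which here would mean that $S$ has positive lower natural density. Related results are those of Frantzikinakis and Host \cite{FH} and Sun \cite{Sun} on bounded multiplicative functions, and of Kai \cite{Kai} on prime elements of number fields. From \cite{FH} we take the plan of combining the inverse theorem for the Gowers norms with the orthogonality argument of Daboussi and K\'atai \cite{Ka86}. The sieve weights are adapted from \cite{GT10}. Characters of higher order on an ultraproduct are due to Szegedy \cite{Sz}, and the effect of integer dilations on their symbols is used in \cite{GTZ12,TT}. The main additional ingredients are Lemma \ref{lemthin}, which handles dilations in all global fields at once, and Proposition \ref{propequi}, which needs no regularity of $S$.

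In Section \ref{decres} we deduce Theorem \ref{maindec} and Corollary \ref{cornodef} from Theorem \ref{mainapp}, which is proved in Section \ref{appres}. Section \ref{undres} proves Theorem \ref{mainund}. The three sections may be read in any order.

\section{Decidability results}\label{decres}

Throughout this section $S$ is large and $H$ is given by Theorem \ref{mainapp}. Let $\rho_v\colon K_v^\times\to\I/H$ be the natural map, and let $\O_\pp$ be the valuation ring of $K_\pp$. Fix a finite set $\Sigma_0$ of places, containing those at infinity, such that $\O_{K,\Sigma_0}$ is principal and $\O_\pp^\times\subseteq H$ for $\pp\notin\Sigma_0$. If $\pi$ generates a prime $\pp$ of $\O_{K,\Sigma_0}$, then
\[
\rho_\pp(\pi)=\prod_{v\in\Sigma_0}\rho_v(\pi)^{-1}.
\]
So every $\rho_\pp$ can be computed from finite tables for the $\rho_v$ with $v\in\Sigma_0$.

The \emph{class} of $\pp\notin\Sigma_0$ is the pair formed by $\rho_\pp(\pi)$ and the truth value of ``$\pp\in S$''. After enlarging $\Sigma_0$, each class that occurs does so infinitely often. The tables and the list of these classes are a finite amount of information, which we build into the algorithm. With an oracle for $S$, the algorithm runs as follows.

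\begin{enumerate}[Step 1.]
\item Replace the given sentence by finitely many normal systems (cf. Lemma \ref{lemnormal}).
\item For each system, compute the types of its local solutions at finitely many exceptional places, and at one prime of each class (cf. Proposition \ref{proptypes}).
\item Check, in a finite monoid, whether these types can be combined (cf. Proposition \ref{propglobal}). The answer is \textbf{positive} if they can for some system, and \textbf{negative} otherwise.
\end{enumerate}

\subsection{Reduction to normal systems}

For $x,y\in K$, let $x\mid y$ mean $y\in x\O_{K,S}$. A \emph{normal system} in an unknown $y\in K^d$ consists of polynomials $l_0=1,l_1,\dots,l_m$ as in Theorem \ref{mainapp}, the conditions $l_i(y)\neq0$, and finitely many conditions
\[
c\,l_i(y)\mid c'l_j(y)\quad\text{(\emph{positive})},\qquad c\,l_i(y)\nmid c'l_j(y)\quad\text{(\emph{negative})},
\]
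with $c,c'\in K^\times$.

\begin{lemma}\label{lemnormal}
A set defined in $\O_{K,S}$ by an existential $\LL_{{\rm div},K}$-formula is, effectively, a finite union of affine images of solution sets of normal systems.
\end{lemma}

\begin{proof}
Let the variables range over $K$, and add $1\mid x$ for each variable $x$. Pass to disjunctive normal form, and split into cases according to which of the linear polynomials in the formula vanish. In each case, this settles all equations and all divisibilities with a vanishing side. Parametrize the affine space on which the chosen polynomials vanish. Discard the case if this space is empty, or if one of the other polynomials is identically zero on it. Finally, collect the remaining polynomials into proportionality classes.
\end{proof}

\subsection{Deciding the problem in the completions}

Fix a normal system. A \emph{local solution} at $v$ is a point $y\in K_v^d$ with all $l_i(y)\ne0$ such that, if $v\notin S$, we have $\ord_v(c\,l_i(y))\le\ord_v(c'l_j(y))$ for each positive condition. Its \emph{type} is the pair
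\[
\big((\rho_v(l_i(y)))_i,\ W\big).
\]
Here $W$ is the set of negative conditions with $\ord_v(c\,l_i(y))>\ord_v(c'l_j(y))$ if $v\notin S$, and $W=\emptyset$ if $v\in S$. Types lie in a finite commutative monoid, where we multiply first entries and take the union of second entries. Let $E_v$ be the set of types of local solutions at $v$.

Let $V\subseteq K^{m+1}$ be the linear span of the values of $(l_0,\dots,l_m)$. The values over $K_v$ are the points of $V\otimes K_v$ whose first coordinate is $1$. A \emph{circuit} is a non-trivial relation $\sum\lambda_il_i=0$ with minimal support. There are finitely many up to scalars, and we fix representatives. The next lemma is a form of a standard fact on tropical linear spaces (see \cite[Ch. 4]{MS}).

\begin{lemma}\label{lemcircuit}
Let $w\in(K_\pp^\times)^{m+1}$ and $e\ge1$.
\begin{enumerate}[(i)]
\item There is $w'\in V\otimes K_\pp$ with $w_i'/w_i\in1+\pp^e$ for all $i$ if and only if every circuit satisfies $\ord_\pp(\sum\lambda_iw_i)\ge e+\min_i\ord_\pp(\lambda_iw_i)$.
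\item If $q_\pp>m+1$, there is $w'\in V\otimes K_\pp$ with $\ord_\pp w'_i=\ord_\pp w_i$ for all $i$ if and only if, for every circuit, $\min_i\ord_\pp(\lambda_iw_i)$ is attained at least twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary by the ultrametric inequality. For the converse, divide the $i$-th coordinate of $V\otimes K_\pp$ by $w_i$, obtaining a space $V'$. Among the maximal minors of a basis of $V'$ choose one of least order, and let $B$ be its set of coordinates. By Cramer's rule, $V'$ is given by equations
\[
X_j=\sum_{i\in B}a_{ji}X_i\qquad(j\notin B),\qquad a_{ji}\in\O_\pp,
\]
and each of them is a rescaled circuit.

In (i), the hypothesis gives $\sum_ia_{ji}\in1+\pp^e$, so we take $X_i=1$ for $i\in B$. In (ii), it gives a unit $a_{ji}$ for each $j$. Then all $m+1$ coordinates reduce to non-zero linear forms in $(X_i)_{i\in B}$. As $q_\pp>m+1$, some point over the residue field lies in none of their kernels, and we lift it.
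\end{proof}

\begin{proposition}\label{proptypes}
The set $E_v$ can be computed from $v$ and the system, using the oracle. One can also compute a finite set $\Sigma\supseteq\Sigma_0$ such that, for $\pp\notin\Sigma$, the set $E_\pp$ depends only on the class of $\pp$, and there is a local solution of neutral type at which all $l_i$ are units.
\end{proposition}

\begin{proof}
At a complex place $\rho_v$ is trivial. At a real place it depends only on the sign, so we need only solve linear inequalities with real algebraic coefficients.

For a prime $\pp$, choose $e\ge1$ with $\rho_\pp(1+\pp^e)=1$, and a uniformizer $\pi$. Apply Lemma \ref{lemcircuit}(i) with $w_0=1$ and $w_i=u_i\pi^{n_i}$, where the $u_i$ run over representatives of $(\O_\pp/\pp^e)^\times$. For fixed $u_i$, the condition on a circuit depends only on the integers
\[
\min\big\{e,\ \ord_\pp(\lambda_iw_i)-\min\nolimits_j\ord_\pp(\lambda_jw_j)\big\}.
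\]
So it is expressed by a computable formula of Presburger arithmetic in the $n_i$. The positive conditions and the type are given by inequalities and congruences in the $n_i$. Since Presburger arithmetic is decidable, $E_\pp$ is computable.

Choose $\Sigma$ so that, outside it, $q_\pp>m+1$ and all the constants $c,c'$ and non-zero $\lambda_i$ are units. By Lemma \ref{lemcircuit}(ii), the set of vectors $(\ord_\pp l_i(y))_i\in\mathbb Z^{m+1}$ is the same for all $\pp\notin\Sigma$, and contains $0$. This vector and the class of $\pp$ determine whether $y$ is a local solution, and its type.
\end{proof}

\subsection{From the completions back to the ring}

\begin{proposition}\label{propglobal}
The system is solvable if and only if there are $\tau_v\in E_v$ for $v\in\Sigma$, and $\tau$ in the submonoid generated by $\bigcup_{\pp\notin\Sigma}E_\pp$, such that
\[
\tau\prod_{v\in\Sigma}\tau_v=\big((1,\dots,1),\ \{\text{all negative conditions}\}\big).
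\]
\end{proposition}

\begin{proof}
A solution in $K^d$ is a local solution everywhere, and has neutral type at almost all places. The product of its types is as stated, because $K^\times\subseteq H$.

Conversely, choose local solutions $y_v$ of type $\tau_v$ for $v\in\Sigma$. Write $\tau$ as a product of generators. Since each class occurs infinitely often, the factors are types of local solutions $y_\pp$ at distinct primes outside $\Sigma$. At all other primes, choose $y_\pp$ with every $l_i(y_\pp)$ a unit. Each $(l_i(y_v))_v$ is then an idele in $H$. The point given by Theorem \ref{mainapp} satisfies each positive condition at every prime outside $S$, and each negative condition is witnessed at some prime outside $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindec}]
With the oracle we can find a prime outside $\Sigma$ in each class of the list. Thus Steps 1 to 3 are effective relative to $S$. Conversely, let $h$ be the class number of $\O_K$. A prime ideal $\pp$ belongs to $S$ if and only if a generator of $\pp^h$ divides $1$ in $\O_{K,S}$.
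\end{proof}

\begin{proof}[Proof of Corollary \ref{cornodef}]
Let $y^0$ solve a normal system, and fix a place $v_0$. Theorem \ref{mainapp} applies with $y_v=y^0$ for $v\ne v_0$ and any $y_{v_0}$ near $y^0$. So the solutions are dense in a neighbourhood of $y^0$ in $K_{v_0}^d$, hence Zariski dense. By Lemma \ref{lemnormal}, the Zariski closure of an existentially definable set is therefore a finite union of affine spaces. The closure of the graph of multiplication is the irreducible quadric $z=xy$, which is not such a union.
\end{proof}

\section{Approximation results}\label{appres}

In this section we prove Theorem \ref{mainapp}. We keep the following notation.
\begin{itemize}
\item $\A$ is the adele ring, with the Haar measure giving $\A/K$ volume $1$, and $\psi$ is a non-trivial character of $\A/K$.
\item $|\cdot|$ is the idele norm. Recall that its kernel is compact modulo $K^\times$.
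\item $\varpi_\pp$ is an idele which is a uniformizer at $\pp$ and $1$ elsewhere. We extend $\varpi_\pp$ and $q_\pp$ multiplicatively to effective divisors.
\item A \emph{test function} on $\A^d$ is a compactly supported Schwartz--Bruhat function. It is \emph{standard at} $\pp$ if it is the indicator of $\O_\pp^d$ times a function of the other components. This holds for almost all $\pp$.
\item $\E$ denotes an average. Most objects depend on an index $n\in\mathbb N$, usually omitted, and $\lim$ is the limit in $n$ along a fixed non-principal ultrafilter.
\end{itemize}

\subsection{Defining the group $H$}

Let $\mathcal X$ be the set of unitary characters $\chi$ of $\I/K^\times$ such that
\[
\sum_{\pp\in S}\frac{|\chi(\varpi_\pp)-1|^2}{q_\pp}<\infty.
\]
It is a group, by the triangle inequality.

\begin{lemma}
The group $\mathcal X$ is finite.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $Y=Y_n\to\infty$ with $\delta_S(e^Y)\ge\delta$. Put $w_\pp=Y^{-1}q_\pp^{-1-1/Y}\log q_\pp$. Hecke $L$-functions of non-trivial unitary characters are regular and non-zero at $1$. Hence $\sum_\pp w_\pp\chi(\varpi_\pp)$ tends to $1$ if $\chi=1$, and to $0$ otherwise. For distinct $\chi_1,\dots,\chi_J\in\mathcal X$ we get
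\[
J=\lim\sum_\pp w_\pp\Big|\sum_j\chi_j(\varpi_\pp)\Big|^2\ge e^{-2}\delta J^2,
\]
by keeping only the $\pp\in S$ with $Y<\log q_\pp\le2Y$, for which $w_\pp\ge e^{-2}/q_\pp$.
\end{proof}

Let $H$ be the common kernel in $\I$ of the elements of $\mathcal X$. It is open, has finite index and contains $K^\times$. We keep the sequence $Y$ from the last proof, and add to our notation.
\begin{itemize}
\item $\Sigma_0$ is a finite set of places, containing those at infinity, such that $\O_{K,\Sigma_0}$ is principal and $\O_\pp^\times\subseteq H$ outside $\Sigma_0$. Thus $K_{\Sigma_0}^\times=\prod_{v\in\Sigma_0}K_v^\times$ maps onto $\I/H$.
\item $P=\{\pp\in S\setminus\Sigma_0\colon\varpi_\pp\in H\}$, and $T$ is the set of all other primes.
\item $\J$ is the group of ideles which are units at every prime of $T$.
\item $\Omega$ is the open set of adeles whose $\Sigma_0$-component lies in $H\cap K_{\Sigma_0}^\times$.
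\item $\kappa=\prod_{\pp\in T}(1-q_\pp^{-1-1/Y})^{-1}$. For $y\in\A$, we put $f(y)=\kappa$ if $y$ is a unit at every prime of $T$, and $f(y)=0$ otherwise.
\item For a finite set $\Sigma$ of places, $\varepsilon_\Sigma=\sum_{\pp\notin\Sigma}q_\pp^{-2}$ and
\[
\beta_\Sigma(y)=\prod_{\pp\in T\cap\Sigma}\frac{1_{\O_\pp^\times}(y_\pp)}{1-1/q_\pp}.
\]
\item A sequence of ideles $a=(a_n)$ is \emph{small} if $|a|\le e^{-Y/2}$ for large $n$.
\end{itemize}
As $\mathcal X$ is finite, $\sum_{\pp\in S\setminus P}1/q_\pp$ converges. So $\delta_P(e^Y)$ is bounded below for large $n$, and $\mathcal X$ is unchanged if $S$ is replaced by $P$ in its definition.

A finite set $\Sigma\supseteq\Sigma_0$ is \emph{admissible} for given test functions, ideles and affine forms if, at each prime of $T\setminus\Sigma$, the test functions are standard, the ideles are units, and the forms are integral with linear parts which are non-zero and pairwise independent over the residue field. We define a measure $\mu$ on $\A$ by $\int\Phi\,d\mu=\int\beta_\Sigma\Phi$, for any $\Sigma$ admissible for $\Phi$. It is a product of Haar measures on $\O_\pp^\times$ for $\pp\in T$, and on $K_v$ for $v\notin T$.

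From now on we fix $m\ge2$ and put $r=4^m$.

\subsection{A sieve majorant}

We sieve only by primes of $T$, so that the majorant is insensitive to the primes of $P$.

\begin{lemma}\label{lemsieve}
For each finite $\Sigma\supseteq\Sigma_0$ there is a function $\nu_\Sigma\ge0$ on $\A$, depending only on the components at the primes $\pp\in T\setminus\Sigma$ with $\log q_\pp\le Y/8$, such that:
\begin{enumerate}[(i)]
\item $f\le C\beta_\Sigma\nu_\Sigma$.
\item Let $a$ be small, and let $\Sigma$ be admissible for a test function $\Psi$ on $\A^d$ and for affine forms $M_1,\dots,M_s$ over $K$, where $s\le r$. Let $\nu$ be either $\nu_\Sigma$, or $\beta_{\Sigma'\setminus\Sigma}$ with $\Sigma'$ finite. Then
\[
\lim|a|^d\sum_{x\in K^d}\Psi(ax)\prod_{j=1}^s\nu(M_j(ax))=(1+O(\varepsilon_\Sigma))\int\Psi,
\]
and there is no error term if $s\le1$.
\end{enumerate}
The constant $C$ and the implied constant depend only on $K$ and $r$.
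\end{lemma}

\begin{proof}
Put $T'=T\setminus\Sigma$ and $Y'=Y/(8r)$. Fix a smooth $g\colon\mathbb R\to[0,1]$ supported in $[-1,1]$, with $g(0)=1$. Let
\[
\lambda(y)=\sum_\dd(-1)^{\#\dd}\,g\Big(\frac{\log q_\dd}{Y'}\Big),
\]
where $\dd$ runs over the finite sets of primes of $T'$ at which $y$ has positive order. Let $B$ be the mean of $\lambda^2$ on $\prod_{\pp\in T'}\O_\pp$, and set $\nu_\Sigma=\lambda^2/B$. Write $Z(z)=\prod_{\pp\in T'}(1-q_\pp^{-1-z})^{-1}$ and $Z_0=Z(1/Y)\ll Y$. We use Chebyshev's bounds $\sum_{q_\pp\le X}q_\pp^{-1}\log q_\pp\ll\log X$ and $\sum_{X<q_\pp\le X^2}q_\pp^{-1}\ll1$.

We have $\lambda(y)=1$ if $y$ is a unit at each $\pp\in T'$ with $\log q_\pp\le Y$. Hence
\[
B\ge\prod_{\pp\in T',\ \log q_\pp\le Y}(1-1/q_\pp)\gg Z_0^{-1}.
\]

\noindent\textbf{Claim A:} If $z=(\sigma+i\tau)/Y'$ with $\sigma\in\{1,2\}$, then $|Z(z)/Z_0|^{\pm1}\le(2+|\tau|)^{O(1)}$.

\noindent\textit{Proof of Claim A:} We have
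\[
\Big|\log\frac{Z(z)}{Z_0}\Big|\ll1+\sum_\pp q_\pp^{-1-1/Y}\min\Big\{1,\frac{(2+|\tau|)\log q_\pp}Y\Big\}.
\]
The primes with $Y/(2+|\tau|)<\log q_\pp\le Y$ contribute $O(\log(2+|\tau|))$, and the others $O(1)$. \hfill$\square$

\medskip
\noindent\textbf{Claim B:} We have $B\ll Z_0^{-1}$, and the mean of $\prod_j\nu_\Sigma(M_j(y))$ on $\prod_{\pp\in T'}\O_\pp^d$ is $1+O(\varepsilon_\Sigma)$.

\noindent\textit{Proof of Claim B:} Write $g(x)=\int\widehat g(\tau)e^{-(1+i\tau)x}d\tau$, with $\widehat g$ rapidly decreasing. Put $z_j=(1+i\tau_j)/Y'$ and $z_j'=(1+i\tau'_j)/Y'$. By absolute convergence, the mean of $\prod_j\lambda(M_j(y))^2$ is the integral of $\prod_j\widehat g(\tau_j)\widehat g(\tau_j')$ against an Euler product over $T'$. The events $\ord_\pp M_j(y)>0$ have probability $1/q_\pp$ and are pairwise independent. So the factor at $\pp$ is
\[
1-\sum_j\big(q_\pp^{-1-z_j}+q_\pp^{-1-z_j'}-q_\pp^{-1-z_j-z_j'}\big)+O(q_\pp^{-2}),
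\]
and the product is
\[
(1+O(\varepsilon_\Sigma))\prod_j\frac{Z(z_j+z_j')}{Z(z_j)Z(z_j')}.
\]
By Claim A, the mean is $I^s+O(\varepsilon_\Sigma Z_0^{-s})$, where $I=O(Z_0^{-1})$ is the double integral belonging to a single $j$. The case $s=1$ gives $B=I+O(\varepsilon_\Sigma Z_0^{-1})$. Together with $B\gg Z_0^{-1}$, this proves the claim. \hfill$\square$

\medskip
Where $f\ne0$ we have $\nu_\Sigma=1/B\gg Z_0$ and $\kappa\le\beta_\Sigma Z_0$, which proves (i).

The mean in Claim B is exactly $1$ if $s\le1$. The same evaluation holds for $\beta_{\Sigma'\setminus\Sigma}$, whose local factors are $(1-s/q_\pp+O(q_\pp^{-2}))(1-1/q_\pp)^{-s}$. It remains to replace the sum in (ii) by an integral. Poisson summation and the rapid decay of $\widehat\Psi$ give
\[
|b|^d\sum_{x\in K^d}\Psi(bx+y)=\int\Psi+O_\Psi(|b|^2),
\]
uniformly in $y\in\A^d$ and in ideles $b$ with $|b|\le1$. The restriction of $\Psi$ to a residue class modulo $\dd$ is a translate of $\Psi(\varpi_\dd^{-1}\,\cdot)$. So the sum over any union of such classes differs from the integral by $O_\Psi(|a|^2q_\dd^2)$. Expanding $\prod_j\nu_\Sigma(M_j)$ gives $O(e^{Y/4})$ terms of this kind, with $q_\dd\le e^{Y/4}$ and coefficients $O(Y^r)$. The total error is $O_\Psi(Y^re^{-Y/4})$. For $\beta_{\Sigma'\setminus\Sigma}$ the modulus is fixed, and the error again tends to $0$.
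\end{proof}

\subsection{Local distribution of the units}

For an idele $a$, a test function $\Phi$ on $\A$ and a function $F$ on $K$, put
\[
A_n(a,\Phi,F)=|a|\sum_{x\in K}f(ax)\Phi(ax)F(x).
\]
For sequences $a$ and $F$ we write $A=\lim A_n$, and we omit $F$ when it is $1$. If $a$ is small, $|F|\le1$, and $\Phi^+\ge|\Phi|$ is a test function, Lemma \ref{lemsieve} gives
\begin{equation}\label{equpper}
|A(a,\Phi,F)|\le A(a,\Phi^+)\le C\int\Phi^+d\mu.
\end{equation}
Put $\Phi^\gamma(y)=|\gamma|\Phi(\gamma y)$. For $\gamma\in\J$ and $u\in K^\times$ we have
\begin{equation}\label{eqchange}
\begin{aligned}
A_n(\gamma a,\Phi,F)&=A_n(a,\Phi^\gamma,F),\\
A_n(a,\Phi,F)&=A_n(ua,\Phi,F(u\,\cdot)).
\end{aligned}
\end{equation}
A bound on a limit which holds for all small sequences holds uniformly for $|a|\le e^{-Y/2}$, since for each $n$ we may choose a nearly worst $a$. Thus the functions $a\mapsto A_n(a,\Phi)$ on $\I/K^\times$ are, in this range and along the ultrafilter, uniformly bounded and uniformly equicontinuous.

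The next lemma is a version of Elliott's dual form of the Tur\'an--Kubilius inequality \cite{El}.

\begin{lemma}\label{lemelliott}
There is $C_\Phi$ such that, whenever $a$ is small and $|F|\le1$,
\[
\sum_{\pp\in P}\frac1{q_\pp}\big|A(a/\varpi_\pp,\Phi,F)-A(a,\Phi,F)\big|^2\le C_\Phi.
\]
\end{lemma}

\begin{proof}
By \eqref{equpper} and \eqref{eqchange}, we may ignore the finitely many primes where $\Phi$ or $\Phi^+$ is not standard. At the others, the difference is $A(a,e_\pp\Phi,F)$, where $e_\pp(y)=q_\pp1_{\ord_\pp y>0}-1$. Fix an admissible $\Sigma$, and give $x\in K$ the weight $|a|(\beta_\Sigma\nu_\Sigma\Phi^+)(ax)$. By Lemma \ref{lemsieve}(ii) with $s=1$, the functions $e_\pp(ax)$ are orthogonal in the limit, with squared norms $(q_\pp-1)\int\Phi^+d\mu$. By Lemma \ref{lemsieve}(i), the numbers $A(a,e_\pp\Phi,F)$ are their inner products with a single function bounded by $C$. Now apply Bessel's inequality.
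\end{proof}

\begin{proposition}\label{propequi}
There are $c>0$ and a sequence of ideles $a^0$, with $|a^0|\le e^{1-Y}$, such that
\[
A(\gamma a^0,\Phi)=c\int\Phi\,d\mu
\]
for every $\gamma\in H$ and every test function $\Phi$ supported in $\Omega$.
\end{proposition}

\begin{proof}
Let $\mathcal F=\{a\in H/K^\times\colon Y-1\le-\log|a|\le3Y+1\}$. These compact sets have Haar measure $\asymp Y$, and are asymptotically invariant under each translation of $H/K^\times$. Fix a test function $\Phi_0\ge0$ supported in $\Omega$, standard outside $\Sigma_0$, with $\Phi_0(1)>0$.

\medskip
\noindent\textbf{Claim A:} $\lim\E_{a\in\mathcal F}A_n(a,\Phi_0)>0$.

\noindent\textit{Proof of Claim A:} Unfolding the sum over $K^\times$, the integral over $\mathcal F$ is at least the integral of $|y|f(y)\Phi_0(y)$ over the preimage of $\mathcal F$ in $H$. Let $\mathfrak m$ run over the effective divisors supported in $P$ with $\log q_{\mathfrak m}\le Y$, and let $\pp\in P$ satisfy $Y<\log q_\pp\le2Y$. For a fixed small neighbourhood $\mathcal N$ of $1$ in $H$, the sets $\varpi_\pp\varpi_{\mathfrak m}\mathcal N$ are disjoint and lie in that preimage. So the integral is
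\[
\gg\kappa\,\delta_P(e^Y)\sum_{\mathfrak m}\frac1{q_{\mathfrak m}}.
\]
Splitting an arbitrary effective divisor $\mathfrak n$ into its parts over $P$ and $T$ gives
\[
Y\ll\sum_{\log q_{\mathfrak n}\le Y}\frac1{q_{\mathfrak n}}\le e\kappa\sum_{\mathfrak m}\frac1{q_{\mathfrak m}}.
\]
Hence the integral is $\gg Y$. \hfill$\square$

\medskip
\noindent\textbf{Claim B:} $\lim\E_{a\in\mathcal F}|A_n(\gamma a,\Phi)-A_n(a,\Phi)|^2=0$ for all $\gamma\in H$ and all test functions $\Phi$.

\noindent\textit{Proof of Claim B:} The function $\gamma\mapsto\lim\E_{a\in\mathcal F}A_n(\gamma a,\Phi)\overline{A_n(a,\Phi)}$ is continuous and positive definite on $H/K^\times$. By Bochner's theorem, the limit in the claim equals $\int|\chi(\gamma)-1|^2d\sigma(\chi)$ for a finite measure $\sigma$ on the dual group. Since $\varpi_\pp\in H$ for $\pp\in P$, Lemma \ref{lemelliott} and monotone convergence give
\[
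\int\sum_{\pp\in P}\frac{|\chi(\varpi_\pp)-1|^2}{q_\pp}\,d\sigma(\chi)\le C_\Phi.
\]
So for $\sigma$-almost every $\chi$, any extension of $\chi$ to $\I/K^\times$ belongs to $\mathcal X$. Such a $\chi$ is trivial on $H$. \hfill$\square$

\medskip
Being bounded, $A_n(\cdot,\Phi_0)$ exceeds a positive constant on a positive proportion of $\mathcal F$, by Claim A. By Claim B and a diagonal argument, we can choose $a^0$ in $\mathcal F$ with $A(a^0,\Phi_0)>0$ and $A(\gamma a^0,\Phi)=A(a^0,\Phi)$ for a countable dense set of pairs $(\gamma,\Phi)$. Equicontinuity and \eqref{equpper} extend this to all $\gamma\in H$ and all $\Phi$.

By \eqref{equpper}, $A(a^0,\Phi)=\int\Phi g\,d\mu$ with $0\le g\le C$. By \eqref{eqchange}, $g$ is invariant under $\J\cap H$. This group contains $\J\cap H\cap K_{\Sigma_0}^\times$, the groups $\O_\pp^\times$ for $\pp\in T\setminus\Sigma_0$, and the groups $K_\pp^\times$ for $\pp\in P$. Each of them acts transitively, up to a null set, on the corresponding factor of $\mu|_\Omega$. So $g|_\Omega$ is independent of any finite set of components. By Kolmogorov's zero-one law it is a constant $c$, and $c>0$ because $A(a^0,\Phi_0)>0$.
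\end{proof}

\subsection{Translating the problem into finite groups}

By the prime ideal theorem, we can choose primes $\qq=\qq_n$ with $N=q_\qq\asymp|a^0|^{-1}$, of degree one over $\mathbb Q$ if $K$ is a number field. Write $\varpi=\varpi_\qq$. Along the ultrafilter, $a^0/\varpi$ converges in $\I/K^\times$ to the class of an idele $\gamma_0$. By equicontinuity,
\begin{equation}\label{eqmajor}
A(\gamma\varpi,\Phi)=c\int\Phi\,d\mu\qquad(\gamma\in\gamma_0H,\ \operatorname{supp}\Phi\subseteq\Omega).
\end{equation}
Let $G=G_n$ be the quotient of $\{x\in K\colon\ord_\qq x\ge-1\}$ by $\{x\in K\colon\ord_\qq x\ge0\}$. It is a line over the residue field of $\qq$, so it is $\mathbb Z/N\mathbb Z$ or an $\F_p$-vector space. Any fixed $u\in K^\times$ acts on it for large $n$. Identities below are meant for large $n$. We view a function $F$ on $G$ as a function on $K$ vanishing where $\ord_\qq x<-1$.

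For a fixed idele $\gamma$ and a compactly supported function $\Psi$ on $\A$, put
\[
\Theta_\gamma[\Psi](z)=\sum_{x\in z}\Psi(\gamma\varpi x)\qquad(z\in G).
\]
Thus $A(\gamma\varpi,\Phi,F)=|\gamma|\lim\E\,\Theta_\gamma[f\Phi]F$.

Let $\tilde z$ be an adele whose $\qq$-component represents $z$ and whose other components are $0$. For fixed $\xi\in K$, we call $z\mapsto\psi(\xi\tilde z)$ a \emph{major} character of $G$. The set of major characters is stable under conjugation and under dilation by $K^\times$. For a test function $\Phi$ we have
\begin{equation}\label{eqperiod}
\Theta_\gamma[\Phi](z)=\sum_{x\in K}\Phi(\gamma(x-\tilde z)).
\end{equation}
By Poisson summation, $\Theta_\gamma[\Phi]$ is therefore an absolutely convergent series of major characters, with coefficients independent of $n$. Note also that
\begin{equation}\label{eqtwist}
\psi(\xi\tilde z)=\overline{\psi(\xi\varpi x)}\qquad\text{for }x\in z.
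\end{equation}

\begin{lemma}\label{lemforms}
Let $\Sigma$ be admissible for test functions $\Phi_j\ge0$, ideles $\gamma_j$ and linear forms $M_j$ in $d$ variables, where $1\le j\le s\le r$. Let $\nu$ be as in Lemma \ref{lemsieve}(ii), and let each $w_j$ be $1$ or $\nu$. Then
\[
\lim\E_{z\in G^d}\prod_j\Theta_{\gamma_j}[w_j\Phi_j](M_jz)=(1+O(\varepsilon_\Sigma))\lim\E_{z\in G^d}\prod_j\Theta_{\gamma_j}[\Phi_j](M_jz).
\]
The implied constant depends only on $K$ and $r$.
\end{lemma}

\begin{proof}
Since $\nu(\gamma_jy)=\nu(y)$, we may absorb $\gamma_j$ into $\Phi_j$. By strong approximation there is a test function $\Xi\ge0$ on $\A^d$, standard outside $\Sigma_0$, whose translates by $K^d$ sum to $1$. By \eqref{eqperiod} in $d$ variables, the average on the left equals
\[
N^{-d}\sum_{x\in K^d}\Xi(\varpi x)\sum_{e_1,\dots,e_s}\prod_j(w_j\Phi_j)(M_j(\varpi x)+e_j),
\]
where $e_j$ runs over $K\cap(\operatorname{supp}\Phi_j-M_j\operatorname{supp}\Xi)$. This set is finite, independent of $n$, and consists of elements integral at $T\setminus\Sigma$. For each choice of the $e_j$, apply Lemma \ref{lemsieve}(ii) to the non-negative test function $\Xi(y)\prod_j\Phi_j(M_jy+e_j)$ and to the forms $M_j+e_j$ with $w_j=\nu$.
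\end{proof}

We recall the Gowers norms (see \cite[App. B]{GT10}). Let $\mathcal C$ denote complex conjugation. For functions $F_\omega$ on $G$ indexed by $\omega\in\{0,1\}^{k+1}$, put
\[
D(z)=\E_{h\in G^{k+1}}\prod_{\omega\ne0}\mathcal C^{|\omega|}F_\omega(z+\omega\cdot h),\qquad\langle(F_\omega)\rangle=\E\,F_0D.
\]
We call $D$ a \emph{dual function of order} $k$, and a \emph{unit} one if all $|F_\omega|\le1$. The norm $\|F\|_{U^{k+1}}$ is the $2^{k+1}$-th root of $\langle(F)\rangle$. It increases with $k$, it is at most the $L^{2^{k+1}}$-norm, and
\begin{equation}\label{eqgcs}
|\langle(F_\omega)\rangle|\le\prod_\omega\|F_\omega\|_{U^{k+1}}.
\end{equation}
From now on, averages and norms of sequences of functions on $G$ mean their limits in $n$.

\begin{corollary}\label{corcauchy}
Fix $\Phi$ and $\gamma$. As $\Sigma$ increases to the set of all places,
\[
\|\Theta_\gamma[\beta_\Sigma(\nu_\Sigma-1)\Phi]\|_{U^m}\to0\quad\text{and}\quad\sup_{\Sigma'\supseteq\Sigma}\|\Theta_\gamma[(\beta_{\Sigma'}-\beta_\Sigma)\Phi]\|_{U^m}\to0.
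\]
Moreover, $\|\Theta_\gamma[\beta_\Sigma\Phi]\|_{U^m}$ stays bounded, and $\|\Theta_\gamma[f\Phi]\|_{U^m}$ is finite.
\end{corollary}

\begin{proof}
By linearity we may assume $\Phi\ge0$. We use Lemma \ref{lemforms} with the forms $z+\omega\cdot h$. Taking one admissible set $\Sigma_1$ and $\nu=\beta_{\Sigma\setminus\Sigma_1}$ shows that $\|\Theta_\gamma[\beta_\Sigma\Phi]\|_{U^m}$ is bounded. Taking the test function $\beta_\Sigma\Phi$ and expanding the product gives
\[
\|\Theta_\gamma[\beta_\Sigma(\nu-1)\Phi]\|_{U^m}^{2^m}\ll\varepsilon_\Sigma\|\Theta_\gamma[\beta_\Sigma\Phi]\|_{U^m}^{2^m}
\]
for both kinds of $\nu$. The last assertion follows from Lemma \ref{lemsieve}(i).
\end{proof}

\subsection{Dilating characters of higher order}

Give the ultraproduct $\mathbf G$ of the groups $G_n$ its Loeb probability measure. A uniformly bounded sequence of functions on the $G_n$ defines a bounded measurable function on $\mathbf G$, and every such function arises in this way up to a null set. Given measurable sets $E$ and $E'$, averaging shows that some translate of $E$ meets $E'$ in at least the product of their measures. In particular, a function invariant under all translations is constant.

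Let $\DD_k$ be the set of sequences $(CF_n)$, where $C$ is a constant and each $F_n$ is a convex combination of unit dual functions of order $k$. A product of two unit dual functions is an average of unit dual functions, as one sees by substituting $h'=h+h''$ for the second variable of summation. So $\DD_k$ is an algebra. It contains $\DD_{k-1}$, and it is stable under conjugation, translations and dilation by $K^\times$.

Let $\ZZ_k$ be the $\sigma$-algebra generated by $\DD_k$. Then $\DD_k$ is dense in $L^s(\ZZ_k)$ for every finite $s\ge1$. By \eqref{eqgcs}, a bounded $F$ has $\|F\|_{U^{k+1}}=0$ if and only if $F\perp L^2(\ZZ_k)$. Additive characters belong to $\DD_1$.

We need the inverse theorems for the Gowers norms, in their limit form.

\begin{theorem}\label{thminverse}
Let $k\ge1$, and let $F$ be a uniformly bounded sequence of functions.
\begin{enumerate}[(i)]
\item (Tao--Ziegler \cite{TZ}.) On finite $\F_p$-vector spaces, if $\|F\|_{U^{k+1}}>0$, then $F$ correlates with a phase polynomial of degree at most $k$, that is, a function of modulus $1$ whose $(k+1)$-fold multiplicative derivatives all equal $1$.
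\item (Green--Tao--Ziegler \cite{GTZ12}; see \cite[App. G]{GTZ11} for the converse.) On $\{1,\dots,N\}$, we have $\|F\|_{U^{k+1}}>0$ if and only if $F$ correlates with a nilsequence of degree at most $k$.
\item (\cite[App. E]{GTZ12}.) Such a nilsequence is a uniform limit of sums of nilsequences $\phi$ of degree at most $k$ with the following property: for every sequence of integers $h$, the product $\phi(\cdot+h)\overline\phi$ is a nilsequence of degree at most $k-1$.
\end{enumerate}
Here nilsequences have complexity bounded in $n$, and two sequences correlate if their inner product has a non-zero limit.
\end{theorem}

\begin{definition}
Let $k\ge2$. A \emph{character of order} $k$ is a $\ZZ_k$-measurable function $\phi$ of modulus $1$ such that $\phi(\cdot+h)\overline\phi$ is $\ZZ_{k-1}$-measurable for every $h\in\mathbf G$. These form a group. The \emph{symbol} $\sigma$ of $\phi$ is its class modulo the $\ZZ_{k-1}$-measurable ones, and we put $\HH_\sigma=\phi L^2(\ZZ_{k-1})$.
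\end{definition}

We write symbols additively. Translating $\phi$ does not change its symbol. For $u\in K^\times$, we denote the symbol of $\phi(u\,\cdot)$ by $u^*\sigma$. The following decomposition is due to Szegedy \cite{Sz}; we derive it from Theorem \ref{thminverse}.

\begin{lemma}\label{lemdecomp}
The space $L^2(\ZZ_k)$ is the orthogonal sum of the $\HH_\sigma$, and the characters of order $k$ generate $\ZZ_k$.
\end{lemma}

\begin{proof}
Let $\phi$ be a character and let $\phi'$ be its conditional expectation on $\ZZ_{k-1}$. Translation by $h$ multiplies $\phi$ and $\phi'$ by the same function of modulus $1$, so $\phi'\overline\phi$ is constant. Hence $\phi'=0$ unless $\phi$ has symbol $0$. This gives orthogonality.

The span of the characters is an algebra closed under conjugation, so it suffices to show that they generate $\ZZ_k$. Otherwise there is a bounded non-zero $F\in L^2(\ZZ_k)$ orthogonal to the $\sigma$-algebra that they generate. We have $\|F\|_{U^{k+1}}>0$. We claim that $F$ correlates with a bounded $\ZZ_k$-measurable $\phi$ such that every $\phi(\cdot+h)\overline\phi$ is $\ZZ_{k-1}$-measurable.

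In characteristic $p$, this follows from Theorem \ref{thminverse}(i), since a phase polynomial of degree at most $j$ is a dual function of order $j$. In characteristic $0$, identify $G$ with $\{1,\dots,N\}$. Intervals are $\ZZ_1$-measurable. Cutting a function into pieces supported on short intervals shows that, for $j\ge1$, its $U^{j+1}$-norms on $G$ and on $\{1,\dots,N\}$ vanish together. By (ii), nilsequences of degree at most $j$ are then $\ZZ_j$-measurable. A cyclic translation is an integer translation on each of two intervals, so (ii) and (iii) give the claim.

Now $|\phi|$ and the set $E=\{\phi\ne0\}$ are $\ZZ_{k-1}$-measurable. Countably many translates $E-h_j$ cover $\mathbf G$ up to a null set. Put $\phi_1(z)=(\phi/|\phi|)(z+h_j)$, where $j$ is least with $z+h_j\in E$, and where we take $h_1=0$. Then $\phi_1$ is a character of order $k$ and $\phi=|\phi|\phi_1$. So $F\perp\phi$, a contradiction.
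\end{proof}

Call a subgroup $\Gamma\subseteq K^\times$ \emph{thin} if there is an integer $j$ such that, for almost every prime $\pp$, at most $j$ primes $\pp'\ne\pp$ have the property that $\pp-\pp'$ is the divisor of an element of $\Gamma$.

\begin{lemma}\label{lemthin}
If $\sigma\ne0$, then $\Gamma=\{u\in K^\times\colon u^*\sigma=\sigma\}$ is thin.
\end{lemma}

\begin{proof}
Put $\theta(u)=u^*\sigma$ for $u\ne0$, and $\theta(0)=0$.

\medskip
\noindent\textbf{Claim A:} All $(k+1)$-fold additive differences of $\theta$ vanish.

\noindent\textit{Proof of Claim A:} Let $\phi$ be a character with symbol $\sigma$, represented by a sequence of functions of modulus $1$. Given $u_0,\dots,u_{k+1}\in K$, put $u_\omega=u_0+\sum_i\omega_iu_i$. Define $h_\omega$ in the same way from $h\in G^{k+2}$. For each $z$, the substitution $h_i\mapsto h_i+u_iz$ is a bijection. Hence
\[
\E_h\E_z\prod_\omega\mathcal C^{|\omega|}\phi(h_\omega+u_\omega z)=\|\phi\|_{U^{k+1}}^{2^{k+1}}>0.
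\]
So for some $h\in\mathbf G^{k+2}$ the product has non-zero mean in $z$. It is a character with symbol $\sum_\omega(-1)^{|\omega|}\theta(u_\omega)$. By Lemma \ref{lemdecomp}, this symbol is $0$. \hfill$\square$

\medskip
\noindent\textbf{Claim B:} There are $j\ge1$ and embeddings $\tau_1,\dots,\tau_j$ of $K$ into one field, such that $\tau_1(u)\cdots\tau_j(u)=1$ for all $u\in\Gamma$.

\noindent\textit{Proof of Claim B:} Since $\theta(1)\ne\theta(0)$, there is a largest $j\ge1$ for which some $j$-fold difference of $\theta$ is non-zero. The difference with increments $u_1,\dots,u_j$ is then independent of the base point, and additive in each $u_i$. So it defines a non-zero additive map $B$ on the ring $K^{\otimes j}$, the tensor power being over $\mathbb Z$. For $u\in\Gamma$ we have $\theta(ux)=\theta(x)$ for all $x$. Hence $B$ vanishes on the ideal generated by the elements $u^{\otimes j}-1$ with $u\in\Gamma$. This ideal is therefore proper. The quotient by a maximal ideal containing it is the required field. \hfill$\square$

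\medskip
Let $\mathcal B$ be the ring generated by the $\tau_i(\O_K)$. It is a domain, finitely generated over $\tau_1(\O_K)$. By Chevalley's theorem, almost every prime ideal $\pp$ of $\O_K$ is $\tau_1^{-1}(\mathfrak n)$ for some prime ideal $\mathfrak n$ of $\mathcal B$. Suppose that $u\in\Gamma$ has divisor $\pp-\pp'$, where $\pp'$ is none of the $j$ ideals $\O_K\cap\tau_i^{-1}(\mathfrak n)$. Then every $\tau_i(u)$ lies in the local ring $\mathcal B_{\mathfrak n}$, and $\tau_1(u)$ lies in its maximal ideal. This contradicts Claim B.
\end{proof}

\subsection{Gowers uniformity of the units}

\begin{lemma}\label{lemkatai}
Let $F\in\DD_{m-1}$ and let $\Gamma$ be thin. Assume that $F(u\,\cdot)\overline{F(u'\,\cdot)}$ is orthogonal to all major characters whenever $u/u'\notin\Gamma$. Then $\E\,\Theta_\gamma[f\Phi]F=0$ for all $\gamma$ and $\Phi$.
\end{lemma}

\begin{proof}
We may assume $|F|\le1$. Suppose that $|A(\gamma\varpi,\Phi,F)|=2\alpha>0$. By Lemma \ref{lemelliott}, the primes $\pp\in P$ with
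\[
|A(\gamma\varpi/\varpi_\pp,\Phi,F)|\ge\alpha
\]
have divergent sum $\sum1/q_\pp$. So there are ranges $X<q_\pp\le2X$ containing arbitrarily many of them.

Fix a compact neighbourhood $\mathcal N$ of $1$ in $\I$, whose elements are units at all primes. The idele classes with norm in a dyadic range are covered by boundedly many translates of $\mathcal N$. By the pigeonhole principle, for any $J$ we find distinct primes $\pp_1,\dots,\pp_J$ as above, elements $u_i\in K^\times$ and $\gamma_i\in\mathcal N$, and an idele $\gamma'$, such that
\[
u_i\gamma/\varpi_{\pp_i}=\gamma_i\gamma'.
\]
The divisor of $u_i/u_j$ is $\pp_i-\pp_j$. Since $\Gamma$ is thin, by starting with more primes and passing to a subset we may assume that $u_i/u_j\notin\Gamma$ for $i\ne j$.

Put $\Phi_i=\Phi^{\gamma_i}$ and $F_i=F(u_i\,\cdot)$. The $\Phi_i$ are bounded, and supported in a compact set, independently of $J$. By \eqref{eqchange}, $|A(\gamma'\varpi,\Phi_i,F_i)|\ge\alpha$. Multiply by suitable numbers $\zeta_i$ of modulus $1$, sum over $i$, and use Cauchy--Schwarz, \eqref{equpper} and Lemma \ref{lemsieve}(i). For every $\Sigma$ we obtain
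\[
(J\alpha)^2\le C'\sum_{i,j}\zeta_i\overline{\zeta_j}\,|\gamma'|\,\E\,\Theta_{\gamma'}[\beta_\Sigma\nu_\Sigma\Phi_i\overline{\Phi_j}]\,F_i\overline{F_j},
\]
with $C'$ independent of $J$ and $\Sigma$.

Now let $\Sigma$ increase, keeping everything else fixed. Since $F_i\overline{F_j}\in\DD_{m-1}$, Corollary \ref{corcauchy} and \eqref{eqgcs} allow us to replace $\nu_\Sigma$ by $1$, with an error tending to $0$. The terms with $i\ne j$ then vanish, because $\Theta_{\gamma'}$ of a test function is a series of major characters. A term with $i=j$ is at most $\int|\Phi_i|^2d\mu=O(1)$. Thus $J^2\alpha^2=O(J)$, which is false for large $J$.
\end{proof}

\begin{proposition}\label{propuniform}
Let $\gamma\in\gamma_0H$, and let $\Phi$ be a test function supported in $\Omega$. For every $F\in\DD_{m-1}$,
\[
\Lambda_\Sigma(F):=\E\,\Theta_\gamma[(f-c\beta_\Sigma)\Phi]\,F
\]
tends to $0$ as $\Sigma$ increases.
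\end{proposition}

\begin{proof}
By Corollary \ref{corcauchy} and \eqref{eqgcs}, $\Lambda_\Sigma$ converges to a functional $\Lambda$, uniformly on convex combinations of unit dual functions. Consequently, if $\Lambda$ vanishes on all sequences drawn from given sets of unit dual functions, it also vanishes on sequences of their convex combinations: for fixed $\Sigma$, compare with the worst term for each $n$. We prove that $\Lambda=0$ on $\DD_k$ by induction on $k\le m-1$.

\medskip
\noindent\textbf{The case $k=1$.} The Fourier coefficients of a unit dual function of order $1$ have $\ell^1$-norm at most $1$. So we may assume that $F$ is a sequence of additive characters.

Suppose that $F$ agrees with a major character along the ultrafilter. By \eqref{eqtwist} we can absorb it into $\Phi$, and assume $F=1$. Then $\Lambda(F)=0$ by \eqref{eqmajor}.

Otherwise $F$ is orthogonal to all major characters, so $\E\,\Theta_\gamma[\beta_\Sigma\Phi]F=0$. For $u\ne u'$, the character $F((u-u')\,\cdot)$ is not major either. Hence Lemma \ref{lemkatai} applies with $\Gamma=\{1\}$, and $\Lambda(F)=0$.

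\medskip
\noindent\textbf{The case $k\ge2$.} Let $D$ be the dual function of bounded sequences $(F_\omega)_{\omega\ne0}$. By Corollary \ref{corcauchy} and \eqref{eqgcs}, $|\Lambda(D)|\ll\prod_{\omega\ne0}\|F_\omega\|_{U^{k+1}}$. A bounded function differs from its conditional expectation on $\ZZ_k$ by a function of $U^{k+1}$-norm zero. By Lemma \ref{lemdecomp}, that expectation can be approximated in $L^{2^{k+1}}$ by linear combinations of elements of $\DD_{k-1}$ and characters of order $k$ with non-zero symbol. So we may assume that each $F_\omega$ is of one of these two kinds.

If all $F_\omega$ lie in $\DD_{k-1}$, then so does $D$, being an average of products of their translates. The induction hypothesis gives $\Lambda(D)=0$.

Otherwise some $F_\omega$ has symbol $\sigma\ne0$. Let $F_0$ be a bounded element of $\HH_{\sigma'}$, where $\sigma'\ne\sigma$. Then two adjacent vertices of $\{0,1\}^{k+1}$ carry different symbols, say along the last coordinate. We have
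\[
\langle(F_\omega)\rangle=\E_h\big\langle\big(F_{\omega'0}\,\overline{F_{\omega'1}(\cdot+h)}\big)_{\omega'\in\{0,1\}^k}\big\rangle.
\]
For every $h\in\mathbf G$, one of the entries on the right is orthogonal to $L^2(\ZZ_{k-1})$, and so has $U^k$-norm zero. Hence $\E F_0D=0$. By Lemma \ref{lemdecomp}, $D\in\HH_{-\sigma}$.

In particular $D$ is orthogonal to all additive characters, so $\E\,\Theta_\gamma[\beta_\Sigma\Phi]D=0$. The same orthogonality holds for $D(u\,\cdot)\overline{D(u'\,\cdot)}$, unless $u/u'$ fixes $\sigma$. Lemmas \ref{lemthin} and \ref{lemkatai} now give $\Lambda(D)=0$.
\end{proof}

\subsection{Counting solutions}

We use two transference theorems.

\begin{theorem}[Dodos--Kanellopoulos \cite{DK}]\label{thmdk}
For $m\ge2$ and $\tau>0$ there is $\eta>0$ with the following property. If $F$ and $\nu$ are real functions on a finite abelian group, with $|F|\le\nu$ and $\|\nu-1\|_{U^{2m}}\le\eta$, then $\|F-F'\|_{U^m}\le\tau$ for some $F'$ with values in $[-1,1]$.
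\end{theorem}

\begin{theorem}[Conlon--Fox--Zhao {\cite[Thm. 2.17]{CFZ}}]\label{thmcfz}
For $m\ge2$ and $\tau>0$ there is $\eta>0$ with the following property. Let $V_0,\dots,V_m$ be finite non-empty sets, and let $0\le f_i\le\nu_i$ and $0\le g_i\le1$ be functions on $\prod_{j\ne i}V_j$. Assume that:
\begin{enumerate}[(i)]
\item every subproduct of $\prod_i\prod_{\omega\in\{0,1\}^m}\nu_i((z_j^{\omega_j})_{j\ne i})$ has average within $\eta$ of $1$, as $z_j^0,z_j^1$ range over $V_j$;
\item $|\E(f_i-g_i)\prod_{j\ne i}1_{B_j}|\le\eta$ whenever each $B_j\subseteq\prod_{j'\ne i}V_{j'}$ is defined by a condition not involving $z_j$.
\end{enumerate}
Then $|\E\prod_if_i-\E\prod_ig_i|\le\tau$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainapp}]
After a linear change of variables, and using weak approximation for the variables that do not occur, we may assume that the $l_i$ span all polynomials of degree at most $1$. We may also assume $m\ge2$, by adding new variables as new polynomials, with local values $1$. Let $L_i(x_0,\dots,x_d)$ be the homogenization of $l_i$, so that $L_0=x_0$. Then $b=(1,y_v)_v$ lies in $\A^{d+1}$, and $L_i(b)\in H$.

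Fix a basis of the linear relations $\sum\lambda_iL_i=0$. As $K$ is discrete in $\A$, there is a test function $0\le\Phi_*\le1$, with $\Phi_*(0)=1$, whose support $U$ is so small that $U-U$ and the sets $\sum\lambda_iU$ meet $K$ only in $0$. Put
\[
c_1=\int_{\A^{d+1}}\prod_i\Phi_*(L_i(y))\,dy>0,\qquad c_2=c/C\in(0,1].
\]
Besides the forms defining the $U^{2m}$-norm, we use the forms
\begin{equation}\label{eqblowup}
L_i\Big(\sum_{j\ne i}z_j^{\omega_j}\Big),\qquad z_j^0,z_j^1\in\ker L_j,
\end{equation}
written in fixed bases of the kernels. There are $(m+1)2^m\le r$ of them. They are pairwise independent, since $L_i$ is non-zero on $\ker L_j$ for $i\ne j$, so that no two of them involve the same set of blocks of variables.

Let $\Sigma$ be admissible for both systems of forms, for $\Phi_*$ and for the ideles $L_i(b)$. Assume that it contains the places where approximation is required, and that $\varepsilon_\Sigma$ is small enough in terms of $K$, $m$, $c_1$ and $c_2$. Choose $\alpha\in\prod_{v\in\Sigma}K_v^\times$ in the coset $\gamma_0^{-1}H$, very large at every $v\in\Sigma$. This is possible because $K_{\Sigma_0}^\times$ maps onto the finite group $\I/H$. Put
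\[
\gamma_i=L_i(\alpha b)^{-1}\in\gamma_0H,\qquad\Phi_i(y)=\Phi_*\big((y-1)/\gamma_i\big).
\]
On the support of $\Phi_i$, the components at $\Sigma$ are as close to $1$ as we wish. So this support lies in $\Omega$, and $\beta_\Sigma$ takes the constant value $\beta=\beta_\Sigma(1)$ on it. The set $\Sigma$ is admissible for the $\Phi_i$ and the $\gamma_i$. Define functions on $G$ by
\[
g_i=c_2\Theta_{\gamma_i}[\Phi_i],\qquad f_i=\frac{\Theta_{\gamma_i}[f\Phi_i]}{C\beta},\qquad\nu_i=1+\Theta_{\gamma_i}[(\nu_\Sigma-1)\Phi_i].
\]
Note that $\Phi_i(\gamma_i\varpi x)=\Phi_*(\varpi x-L_i(\alpha b))$. The condition on $U-U$ gives $\Theta_{\gamma_i}[\Phi_i]\le1$. Therefore $0\le g_i\le1$ and $0\le f_i\le\nu_i$.

\medskip
\noindent\textbf{Claim A:} For $w=1$ or $w=f$, and each large $n$,
\[
\sum_{z\in G^{d+1}}\prod_i\Theta_{\gamma_i}[w\Phi_i](L_iz)=\sum_{x\in K^{d+1}}\prod_i(w\Phi_i)(\gamma_i\varpi L_i(x)).
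\]
In particular, $\E_z\prod_ig_i(L_iz)=c_1c_2^{m+1}$.

\noindent\textit{Proof of Claim A:} A non-zero term on the left comes from elements $\xi_i\in K$ in the classes $L_iz$, with $\varpi\xi_i\in L_i(\alpha b)+U$. For a relation in our basis, $\sum\lambda_i\xi_i$ is integral at $\qq$, and away from $\qq$ it lies in $\sum\lambda_iU$. So it is $0$. Hence $\xi_i=L_i(x)$ for a unique $x\in K^{d+1}$, which represents $z$ because the $L_i$ span. Conversely, every non-zero term on the right arises in this way. The last assertion follows from Lemma \ref{lemsieve}(ii) with $s=0$. \hfill$\square$

\medskip
\noindent\textbf{Claim B:} Any product of the $\nu_i$ along distinct forms of one of our two systems has average $1+O(\varepsilon_\Sigma)$.

\noindent\textit{Proof of Claim B:} Expand the product, and use Lemma \ref{lemforms} and $\Theta_{\gamma_i}[\Phi_i]\le1$. \hfill$\square$

\medskip
\noindent\textbf{Claim C:} $\|f_i-g_i\|_{U^m}$ tends to $0$ with $\varepsilon_\Sigma$, uniformly in $\alpha$.

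\noindent\textit{Proof of Claim C:} Let $D$ be a unit dual function of order $m-1$. By Proposition \ref{propuniform}, $\E(f_i-g_i)D$ is the limit, as $\Sigma'$ increases, of
\[
c_2\,\E\,\Theta_{\gamma_i}[(\beta_{\Sigma'\setminus\Sigma}-1)\Phi_i]\,D.
\]
By Lemma \ref{lemforms} and \eqref{eqgcs}, this is $O(\varepsilon_\Sigma^{1/2^m})$. By Claim B, Theorem \ref{thmdk} applies to $F=(f_i-g_i)/2$, with majorant $(\nu_i+1)/2$. Let $F'$ be the function it provides, and take for $D$ the dual function of $F'$. Then
\[
\|F'\|_{U^m}^{2^m}=\E F'D\le|\E FD|+\|F-F'\|_{U^m}.
\]
Both terms on the right are small, so $\|F'\|_{U^m}$ and $\|F\|_{U^m}$ are small. \hfill$\square$

\medskip
Let $V_j$ be the kernel of $L_j$ in $G^{d+1}$. If the $z_j\in V_j$ are uniform and independent, then $z=\sum_jz_j$ is uniform in $G^{d+1}$, and $L_iz$ does not involve $z_i$. Apply Theorem \ref{thmcfz} to $f_i(L_iz)$, $g_i(L_iz)$ and $\nu_i(L_iz)$, with $\tau=c_1c_2^{m+1}/2$. Condition (i) is Claim B for the forms \eqref{eqblowup}. For (ii), note that $L_i$ maps $V_j$ onto $G$ when $j\ne i$. So $m$ applications of Cauchy--Schwarz bound the average in (ii) by $\|f_i-g_i\|_{U^m}$, and Claim C applies. We conclude that $\E_z\prod_if_i(L_iz)>0$.

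By Claim A, there are an index $n$ with $\qq\notin\Sigma$ and a point $x\in K^{d+1}$ such that every $\gamma_i\varpi L_i(x)$ is a unit at all primes of $T$, and is close to $1$ at all places of $\Sigma$. Put $y=(x_1/x_0,\dots,x_d/x_0)$. The $v$-component of the quotient of $\gamma_i\varpi L_i(x)$ by $\gamma_0\varpi L_0(x)$ is $l_i(y)/l_i(y_v)$. Since $T$ contains every prime outside $S$, the orders are as required. Since the $l_i$ span, $y$ is close to $y_v$ for $v\in\Sigma$.
\end{proof}

\section{Undecidability results}\label{undres}

In this section we prove Theorem \ref{mainund}. For finite $S$, a progression $ax+b$ containing no unit is used in \cite{MUV} to define the relation $\ne$, and is obtained in \cite{M26} from Chebotarev's theorem. We build infinitely many such progressions, and then let $S$ decide which of them acquire a unit.

\begin{lemma}\label{lemprog}
Let $W\subseteq K^\times$ be a finitely generated group. There are infinitely many prime elements $a\in R$, each with a prime $\qq$ of $K$ above it and an element $b\in R$ prime to $a$, such that $W$ consists of units at $\qq$ and no element of $W$ is congruent to $b$ modulo $\qq$.
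\end{lemma}

\begin{proof}
Let $\ell$ be a prime number different from the characteristic. Infinitely many primes $a$ of $R$ split completely in the finite separable extension obtained by adjoining to $K$ the $\ell$-th roots of all elements of $W$, including those of $1$. For almost all such $a$, the residue field of $\qq$ is $R/(a)$, its multiplicative group has order divisible by $\ell$, and $W$ reduces to non-zero $\ell$-th powers. Take for $b$ an element which is not an $\ell$-th power modulo $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainund}]
Let $E$ be a computably enumerable, non-computable set of positive integers containing $1$. Enumerate it computably as $e_1,e_2,\dots$, with repetitions allowed and $e_s\le s$. We build a set $\Pi$ of generators of prime ideals of $\O_K$ in stages, starting with $\Pi=\emptyset$ and $X_0=2$. At stage $s\ge1$ we do the following.

\begin{enumerate}[(i)]
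\item Let $W_s$ be the group generated by $\O_K^\times$ and the current set $\Pi$. Search for $a_s,\qq_s,b_s$ as in Lemma \ref{lemprog} for $W_s$, with $a_s$ prime to $a_1,\dots,a_{s-1}$.
\item Consider the prime ideals which have a generator $\pi$ such that
\[
\pi\equiv b_{e_s}\pmod{a_{e_s}},\qquad\pi\equiv1\pmod{a_e}\quad\text{for }e\le s,\ e\ne e_s.
\]
These are the primes of a ray class of $\O_K$. They have positive Dirichlet density, and hence form a large set. Since $\varepsilon$ tends to $0$, a search finds an integer $X_s>X_{s-1}^2$ and finitely many of them, with $X_s<q_\pp\le X_s^2$ and $\sum1/q_\pp\ge\varepsilon(X_s)$. Add one such generator of each to $\Pi$.
\end{enumerate}

Let $S$ consist of the places at infinity and the primes generated by elements of $\Pi$. It is computable, since the $X_s$ increase, and $\delta_S(X_s)\ge\varepsilon(X_s)$ for all $s$. The group $\O_{K,S}^\times$ is generated by $\O_K^\times$ and $\Pi$. No $\qq_e$ belongs to $S$.

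If $e\in E$, then some $\pi\in\Pi$ is congruent to $b_e$ modulo $a_e$. So $a_ex+b_e$ is a unit for some $x\in\O_K$.

If $e\notin E$, then every generator added at a stage $s\ge e$ is congruent to $1$ modulo $\qq_e$. So $\O_{K,S}^\times$ and $W_e$ have the same image modulo $\qq_e$, and this image does not contain $b_e$. Hence $a_ex+b_e$ is not a unit for any $x\in\O_{K,S}$.

Therefore $\exists x\,(a_ex+b_e\mid1)$ holds in $\O_{K,S}$ if and only if $e\in E$.
\end{proof}

\end{document}
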